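\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem*{contribution*}{Our contribution}
\newtheorem{remark}{Remark}
\newcommand{\Yh}{\hat{Y}}
\newcommand{\N}{\mathrm{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fin}{f_{\mathrm{in}}}
\newcommand{\fout}{f_{\mathrm{out}}}
\newcommand{\Fin}{F_{\mathrm{in}}}
\newcommand{\Fout}{F_{\mathrm{out}}}
\newcommand{\Dsum}{\Delta_{\mathrm{sum}}}

\title{A Short Proof of the Capacity Approximations for\\ Cloud Radio Access Networks with Limited Fronthaul}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The capacity regions of Gaussian uplink and downlink cloud radio access networks with $K$ users and $L$ relays were approximated by Ganguly, Hong, and Kim to within $(1/2)\log(eL)$ and $(1/2)\log(eKL)$ bits per user, respectively, with companion bounds on the sum-rates. A short, self-contained proof of all four bounds is presented. Users and relays are placed in a single list and served one at a time, so that every coding step involves only two parties. A sorting argument then compares the resulting rates directly with the cutset bound, and no inner bound region has to be derived. The same argument covers both directions of communication and both kinds of gap. For the downlink it gives the smaller gap of $(1/2)\log(L+1)$ bits per user, which does not depend on $K$.
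\end{abstract}

\section{Introduction}
In a cloud radio access network (C-RAN), the base stations of several cells hand their signal processing over to a central processor, which they reach through fronthaul links of finite capacity. The base stations thereby become relays in a two-hop network with $K$ users and $L$ relays. The capacity region is unknown in both directions. For Gaussian channels, however, Ganguly, Hong, and Kim \cite[Theorems 1 and 4]{ghk} showed that the cutset bound can be approached to within a per-user gap that is logarithmic in the network size, whatever the gains, the power, and the fronthaul capacities.

Their proof has three stages in each direction. It analyzes a code in which all $K+L$ codewords are decoded or encoded jointly, eliminates auxiliary rates to obtain one inequality per cut, and compares the resulting region with the cutset bound. This paper takes a shorter route. When the nodes are served one at a time, the chain rule evaluates the net rate across each initial segment of the list. When the list is sorted by the weights of a linear objective, that objective is a nonnegative combination of these net rates. Hence no other cut needs to be examined.

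\subsection{Uplink C-RAN}
Sanderovich, Somekh, Poor, and Shamai \cite{ssps} and Zhou and Yu \cite{zy} studied compress--forward relaying for the uplink. The gaps in \cite{ghk} come from its joint decoding version, a special case of noisy network coding \cite{nnc}. Coarse quantization, which makes the gap logarithmic, was used earlier by Chern and \"Ozg\"ur \cite{co} and by Kolte, \"Ozg\"ur, and El Gamal \cite{koe}. Zhou, Xu, Yu, and Chen \cite{zxyc} decoded messages and quantization codewords successively in an interleaved order, and showed that this loses nothing under a sum fronthaul constraint. Ghaddar and Wang \cite{gw}, whose work is the closest to ours, extended this to individual constraints by computing the corner points of the joint decoding region. Their result can replace the first two stages above, but the comparison with the cutset bound remains to be done.

\begin{contribution*}
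We prove both uplink gaps of \cite{ghk}, including the coding theorem, from two short lemmas. The first is the Poisson matching lemma of Li and Anantharam \cite{la}, which builds on \cite{le} and was developed for finite-alphabet networks by Liu and Li \cite{ll}. We reprove it in a few lines. The second adapts the greedy argument of Edmonds \cite{edmonds}, familiar from multiple access channels \cite{th}. The successive scheme is that of \cite{zxyc,gw}, and the Gaussian test channel is that of \cite{ghk}. The new step is to apply the greedy argument directly to a point of the cutset bound, with the rate loss built in. This gives the per-user and sum-rate gaps together, without a description of the inner bound or its vertices, and without monotonicity or submodularity. The coding part needs no typicality, multivariate packing lemma, Markov lemma, or discretization.
\end{contribution*}

\subsection{Downlink C-RAN}
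The downlink gaps in \cite{ghk} rest on the distributed decode--forward scheme of Lim, Kim, and Kim \cite{ddf}, whose analysis requires a second-moment calculation over pairs of codeword tuples. Patil and Yu \cite{py} showed that Marton coding followed by compression does equally well under a sum fronthaul constraint. Ghaddar and Wang \cite{gw} treated individual constraints by allowing every encoding order.

\begin{contribution*}
We apply the same two lemmas to the successive encoder of \cite{gw}, with the Gaussian auxiliary variables of \cite{ddf,ghk}. No multivariate covering lemma is needed. The per-user gap improves from $(1/2)\log(eKL)$ to $(1/2)\log(L+1)$, and the sum-rate gap improves as well.
\end{contribution*}

\subsection{Organization of the Paper}
Section~\ref{sec:up} states the uplink results and Section~\ref{sec:down} the downlink results. Section~\ref{sec:end} concludes. Appendix~\ref{app:tools} proves the common lemmas, which Appendices~\ref{app:up} and~\ref{app:down} apply to the two directions.

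We write $[n]=\{1,\ldots,\lfloor n\rfloor\}$. The index $k$ and the set $S\subseteq[K]$ always refer to users, and $l$ and $T\subseteq[L]$ to relays. We put $R(S)=\sum_{k\in S}R_k$ and $C(T)=\sum_{l\in T}C_l$. Subscripted sets denote subvectors and submatrices. Logarithms are to base $2$, and $H_2$ is the binary entropy function.

An \emph{order} $\tau$ is a list of all $K+L$ nodes. A \emph{prefix} $(S,T)$ of $\tau$ consists of the users and the relays in an initial segment of the list. Each node $i$ will own a random variable $V_i$. We write $V_{<i}$ and $V_{>i}$ for the variables of the nodes before and after $i$.

The general models cover two settings at once. In the first, all variables are finite-valued, and $p$ and $h$ denote pmfs and entropies. In the second, they are zero-mean and jointly Gaussian with nonsingular covariance, and $p$ and $h$ denote densities and differential entropies. In the latter setting each input variable has variance at most $P$, and every codeword must have average power at most $P$.

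\section{Uplink Communication}\label{sec:up}
\subsection{General Model}
The users reach the relays through a memoryless channel $p(y^L|x^K)$, and relay $l$ has a noiseless link of capacity $C_l\ge0$ to the central processor. In a code of length $n$, user $k$ maps a message $M_k\in[2^{nR_k}]$ to a codeword, relay $l$ maps $Y_l^n$ to an index in $[2^{nC_l}]$, and the processor estimates all messages from the $L$ indices. The messages are independent and uniform. The capacity region is the closure of the set of tuples $R$ for which the average error probability can be driven to zero.

We call $(R,C)$ an \emph{achievable pair} if $R$ lies in the capacity region for the fronthaul capacities $C$. Lowering $R$ or raising $C$ preserves achievability. Since each link carries one index per block, concatenating codes pools their fronthaul bits as well as their message bits. The achievable pairs therefore form a convex set.

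Fix a distribution $\prod_kp(x_k)\prod_lp(\hat y_l|y_l)$ and an order $\tau$. User $k$ owns $X_k$, and relay $l$ owns the description $\Yh_l$ of its observation. The processor recovers these variables from the end of the list backwards, using those already recovered as side information. It can stop at the first user, so the relays that precede all users stay \emph{idle}. This leads to the following result, proved in Appendix~\ref{app:up}.

\begin{prop}[Successive decoding]\label{prop:up}
The pair $(R^\tau,C^\tau)$ is achievable, where $C_l^\tau=0$ for idle relays, and otherwise
\begin{equation}\label{eq:uprates}
R_k^\tau=h(X_k)-h(X_k|V_{>k}),\qquad C_l^\tau=h(\Yh_l|V_{>l})-h(\Yh_l|Y_l).
\end{equation}
\end{prop}

These two differences equal $I(X_k;V_{>k})$ and $I(Y_l;\Yh_l|V_{>l})$, so they are nonnegative.

\subsection{Gaussian Model}
Let $Y^L=GX^K+Z^L$, where $G\in\mathbb{R}^{L\times K}$ and the noise components are i.i.d.\ $\N(0,1)$. Each user has power $P>0$. The cutset bound \cite{ghk} is the set of $R\ge0$ such that, for all $S$ and $T$,
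\begin{equation}\label{eq:upcut}
R(S)-C(T)\le\fout(S,T):=\frac12\log\bigl|I+PG_{T^c,S}G_{T^c,S}^{\mathsf T}\bigr|.
\end{equation}
The following is \cite[Theorem 1]{ghk}. Its proof is in Appendix~\ref{app:up}.

\begin{theorem}\label{thm:up}
Let $G$, $P$, and $C$ be arbitrary, and let $R$ satisfy \eqref{eq:upcut}. Then the tuple with entries $(R_k-\Delta)^+$ is achievable, where $\Delta=\frac12\log(eL)$. Moreover, some achievable tuple has sum-rate at least $R([K])-\Dsum$, where
\[
\Dsum=\begin{cases}\frac L2H_2(K/L)\le\frac K2\log(eL/K),&L\ge2K,\\[2pt] \frac L2,&L<2K.\end{cases}
\]
\end{theorem}

\subsection{Comparisons with Fronthaul-Unlimited Uplink}
With unlimited fronthaul the sum-capacity is $\frac12\log|I+PGG^{\mathsf T}|$. The fronthaul that suffices to approach it was found in \cite[Theorem 2]{ghk} by polymatroid intersection. A single order gives the same result.

\begin{corollary}\label{cor:up}
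For every $\sigma^2>0$, the sum-rate $R^*=\frac12\log|I+\frac{P}{1+\sigma^2}GG^{\mathsf T}|$ is achievable with a suitable allocation of the total fronthaul capacity $R^*+\frac L2\log(1+1/\sigma^2)$.
\end{corollary}
\begin{IEEEproof}
List all users before all relays. No relay is idle, so \eqref{eq:upchain} in Appendix~\ref{app:up} holds with equality. Apply it to the prefixes $([K],\emptyset)$ and $([K],[L])$.
\end{IEEEproof}

\section{Downlink Communication}\label{sec:down}
\subsection{General Model}
The processor now maps the messages to $L$ indices, one in each set $[2^{nC_l}]$. Relay $l$ maps its index to a codeword, the codewords pass through a memoryless channel $p(y^K|x^L)$, and user $k$ estimates $M_k$ from $Y_k^n$. Achievable pairs are defined as before, and again form a convex set.

Fix a distribution $p(x^L,u^K)$, with $U^K\to X^L\to Y^K$ a Markov chain, and an order $\tau$. User $k$ owns $U_k$ and relay $l$ owns $X_l$. The processor generates these variables from the start of the list forwards, each conditionally on its predecessors. This leads to the following result, proved in Appendix~\ref{app:down}.

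\begin{prop}[Successive encoding]\label{prop:down}
The pair $(R^\tau,C^\tau)$ is achievable, where
\begin{equation}\label{eq:downrates}
R_k^\tau=\bigl(h(U_k|V_{<k})-h(U_k|Y_k)\bigr)^+,\qquad C_l^\tau=h(X_l)-h(X_l|V_{<l}).
\end{equation}
\end{prop}

\subsection{Gaussian Model}
Let $Y^K=HX^L+Z^K$, where $H\in\mathbb{R}^{K\times L}$ and the noise components are i.i.d.\ $\N(0,1)$. Each relay has power $P>0$. The cutset bound \cite{ghk} is the set of $R\ge0$ for which there is a covariance matrix $\Gamma$, with diagonal entries at most $P$, such that for all $S$ and $T$,
\begin{equation}\label{eq:downcut}
R(S)-C(T)\le\Fout(S,T):=\frac12\log\bigl|I+H_{S,T^c}\Gamma_{T^c|T}H_{S,T^c}^{\mathsf T}\bigr|.
\end{equation}
Here $\Gamma_{T^c|T}$ is the conditional covariance of $X_{T^c}$ given $X_T$ when $X^L\sim\N(0,\Gamma)$. The next theorem is proved in Appendix~\ref{app:down}.

\begin{theorem}\label{thm:down}
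Let $H$, $P$, and $C$ be arbitrary, and let $R$ satisfy \eqref{eq:downcut}. Then the tuple with entries $(R_k-\Delta)^+$ is achievable, where $\Delta=\frac12\log(L+1)$. Moreover, some achievable tuple has sum-rate at least $R([K])-\Dsum$, where
\[
\Dsum=\begin{cases}\frac K2\log(L+1),&K\le L,\\[2pt] \frac K2H_2(L/K)+\frac L2\log L,&K>L.\end{cases}
\]
\end{theorem}

\begin{remark}
Since $L+1\le2L$ and $H_2\le1$, we have $\Delta\le\frac12\log(eKL)$ and $\Dsum\le\frac K2+\frac{\min\{K,L\}}2\log L$. These are the bounds of \cite[Theorem 4]{ghk}. The factor $K$ inside the logarithm arises there when the inner bound is made monotone, a step that can charge one user for the losses of all. Here the positive part in \eqref{eq:downrates} replaces that step at no cost.
\end{remark}

\begin{remark}
In \cite{ghk} the sum-rate gaps are measured against the expressions $\min_T\{\fin([K],T)+C(T)\}$ and $\min_T\{\Fin([K],T)+C(T)\}$, optimized over $\sigma^2$, with $\fin$ and $\Fin$ as in \eqref{eq:upchain} and \eqref{eq:downchain} below. That form of the bounds follows as well, with the same $\Dsum$: take $S=[K]$ in \eqref{eq:uploss} and \eqref{eq:downloss}, and minimize over $T$.
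\end{remark}

\subsection{Comparisons with Fronthaul-Unlimited Downlink}
A single order likewise gives the achievability part of \cite[Theorem 5]{ghk}.

\begin{corollary}\label{cor:down}
For every $\sigma^2>0$, a suitable allocation of the total fronthaul capacity $C^*=\frac12\log|I+\frac P{\sigma^2}HH^{\mathsf T}|$ supports a sum-rate of at least $C^*-\frac K2\log(1+1/\sigma^2)$.
\end{corollary}
\begin{IEEEproof}
Use the variables of Appendix~\ref{app:down}, and list all users before all relays. The chain rule gives $C^\tau([L])=I(X^L;U^K)=C^*$. Now apply \eqref{eq:downchain} to the prefix $([K],\emptyset)$.
\end{IEEEproof}

\section{Concluding Remarks}\label{sec:end}
The uplink and downlink approximations follow from one argument, run through the list of nodes in opposite directions. In both cases the per-user gap is $\frac12\log L$ plus a bounded term, regardless of the number of users. We have not addressed whether this growth in $L$ is necessary, nor the scaling laws and multiple-antenna extensions studied in \cite{ghk}.

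\appendices
\section{Common Lemmas}\label{app:tools}
\subsection*{Sorting}
The first lemma applies to either direction of communication.

\begin{lemma}\label{lem:sort}
Let $R,C\ge0$ and $a,b\ge0$. Suppose that for every order $\tau$ there is an achievable pair $(R^\tau,C^\tau)$ such that every prefix $(S,T)$ of $\tau$ satisfies
\begin{equation}\label{eq:prefix}
R(S)-C(T)\le R^\tau(S)-C^\tau(T)+a|S|+b\,\one\{S\ne\emptyset\}.
\end{equation}
Then there is an achievable pair $(R',C)$ with $R'_k\ge R_k-(a+b)$ for all $k$ and $R'([K])\ge R([K])-(Ka+b)$.
\end{lemma}
\begin{IEEEproof}
Let $d_k^\tau=a+b$ for the first user in $\tau$, and $d_k^\tau=a$ for the other users. Put $z=(R,-C)$ and $z^\tau=(R^\tau+d^\tau,-C^\tau)$. By \eqref{eq:prefix}, the coordinates of $z^\tau-z$ have a nonnegative sum over every prefix of $\tau$.

We claim that some convex combination of the $z^\tau$ is at least $z$ in every coordinate. Otherwise a hyperplane strictly separates their convex hull from the orthant $z+\mathbb{R}_+^{K+L}$. This gives $w\ge0$ with $w\cdot(z^\tau-z)<0$ for every $\tau$. Let $\tau$ list the nodes by decreasing weight $w_i$. Then $w$ is a nonnegative combination of the indicator vectors of the prefixes of $\tau$, so $w\cdot(z^\tau-z)\ge0$, a contradiction.

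Time sharing according to this convex combination uses fronthaul at most $C$. It achieves a tuple $R'\ge R-d$, where $d$ is an average of the $d^\tau$. Finally, $d_k\le a+b$ and $d([K])=Ka+b$.
\end{IEEEproof}

\subsection*{Matching}
Let $\mu$ be a Lebesgue or counting measure, or a product of the two. Let $\Pi$ be a Poisson process of points $z=(v,t)$, $t>0$, with intensity $d\lambda=d\mu(v)\,dt$. We use one standard fact, a special case of the Mecke equation \cite[Theorem 4.1]{lp}. If sets $D(z)$ depend measurably on $z\in E$, then the expected number of points $z\in\Pi\cap E$ for which $D(z)$ contains no other point of $\Pi$ is $\int_Ee^{-\lambda(D(z))}\,d\lambda(z)$.

For a probability density $f$ with respect to $\mu$, let $\Pi[f]$ be the $v$-coordinate of the point of $\Pi$ that minimizes $t/f(v)$. If there is no unique minimizer, use a fixed default value.

\begin{lemma}[Poisson matching \cite{la}]\label{lem:pml}
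The selection $V=\Pi[f]$ has density $f$. For every measurable family $(g_v)$ of probability densities,
\[
\mathsf P\{\Pi[g_V]=V\}\ge\mathsf E\biggl[\frac{g_V(V)}{f(V)+g_V(V)}\biggr].
\]
\end{lemma}
\begin{IEEEproof}
A point $(v,t)$ with $f(v)>0$ is the unique minimizer for $f$ exactly when no other point lies in the set $\{(v',t'):t'\le tf(v')/f(v)\}$. This set has measure $t/f(v)$, and at most one point has this property. So the minimizer has density $\int_0^\infty e^{-t/f(v)}dt=f(v)$, and in particular it exists almost surely.

The same point is also the unique minimizer for $g_v$ if a second set, of measure $t/g_v(v)$, contains no other point. The union of the two sets has measure at most $t/f(v)+t/g_v(v)$. Integrating over the $v$ with $f(v)g_v(v)>0$, we obtain
\[
\mathsf P\{\Pi[g_V]=V\}\ge\iint e^{-t/f(v)-t/g_v(v)}\,dt\,d\mu(v)=\int\frac{f(v)g_v(v)}{f(v)+g_v(v)}\,d\mu(v).
\]
\end{IEEEproof}

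Each node is handled by one \emph{exchange}, specified by variables $(A,V,B)$, a label set $[N]$, and a Poisson process $\Pi$ whose first coordinate is a pair $(v^n,j)$ with $j\in[N]$. A \emph{sender} that knows $A^n$ selects $(V^n,J)=\Pi[f]$. A \emph{recipient} that knows $B^n$ tries to match it by selecting $\Pi[g]$. The densities are
\begin{align*}
\text{for a user:}&& f&=p(v^n|A^n)\,\one\{j=M\},& g&=p(v^n|B^n)/N,\\
\text{for a relay:}&& f&=p(v^n|A^n)/N,& g&=p(v^n|B^n)\,\one\{j=J\},
\end{align*}
where $p(v^n|\cdot)$ is the product of the single-letter conditionals. For a user the label is the message $M$, which the recipient learns from a match. For a relay the label $J$ is sent to the recipient over the fronthaul. These are the Gelfand--Pinsker and Wyner--Ziv constructions of \cite{la}.

\begin{lemma}\label{lem:ex}
Suppose that $(A^n,V^n,B^n)$ is i.i.d.\ according to $p(a,v,b)$. Suppose also that some $\Omega$, independent of $\Pi$, determines $A^n$ and $M$, and that $(\Omega,V^n)$ determines $B^n$. Then the selections match with probability tending to one if
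\[
\lim\tfrac1n\log N<h(V|A)-h(V|B)\quad\text{(user)},\qquad
\lim\tfrac1n\log N>h(V|B)-h(V|A)\quad\text{(relay)}.
\]
They also match if $N=1$ and $p(\cdot|A)=p(\cdot|B)$ almost surely.
\end{lemma}
\begin{IEEEproof}
Given $\Omega$, the density $f$ is fixed and $g$ is a function of the selected pair. By Lemma~\ref{lem:pml}, a match has probability at least $\mathsf E[1/(1+\Lambda)]$, where
\[
\Lambda=N^{\pm1}\,\frac{p(V^n|A^n)}{p(V^n|B^n)},
\]
with the plus sign for a user and the minus sign for a relay. By the law of large numbers, $\frac1n\log\Lambda$ converges in probability to a negative constant. Hence $\Lambda\to0$ in probability, and bounded convergence proves the first claim. In the last case $f=g$.
\end{IEEEproof}

\subsection*{Conventions for Both Coding Schemes}
Fix $\epsilon\in(0,1)$. The nodes have independent Poisson processes, known to all parties. Take $N=\lfloor2^{n(1-\epsilon)R_k^\tau}\rfloor$ for user $k$ and $N=\lfloor2^{n(1+\epsilon)C_l^\tau}\rfloor$ for relay $l$. Pad the $n$ channel uses with $\lceil\epsilon n\rceil$ uses of a fixed input, which is zero in the Gaussian setting. The relay labels then fit the fronthaul $C^\tau$, and the rates tend to $R^\tau$ as $n\to\infty$ and then $\epsilon\to0$. To meet the power constraint, replace any codeword of energy above $n(1+\epsilon)P$ by zero.

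In the \emph{ideal run} of a scheme, no codeword is replaced, and each recipient proceeds with the sender's selection instead of its own. The actual run is identical, and free of error, unless the ideal run has a mismatch or a codeword of excess energy. The ideal codewords will be i.i.d., so excess energy has vanishing probability. Some fixed realization of the processes does at least as well as the average and gives a deterministic code. It therefore suffices to check the hypotheses of Lemma~\ref{lem:ex} in the ideal run.

In that check, $\Omega$ for node $i$ consists of the messages, the processes of all other nodes, and the channel noise. (A finite-alphabet channel output is also a function of the input and of independent noise.)

\section{Uplink Propositions and Proofs}\label{app:up}
\subsection*{Proof of Proposition~\ref{prop:up}}
\emph{Encoding.} User $k$ is the sender of its exchange, with $A$ empty and $V=X_k$. It transmits $X_k^n$.

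\emph{Relaying.} Relay $l$, unless idle, is the sender of its exchange, with $A=Y_l$ and $V=\Yh_l$. It forwards the label.

\emph{Decoding.} The processor is the recipient of every exchange. It works from the last node back to the first user, with $B=V_{>i}$ at node $i$.

\emph{Analysis.} By Lemma~\ref{lem:pml}, the sequences in the ideal run are i.i.d.\ with the prescribed joint distribution. At node $i$, the sequence $A^n$ does not depend on the process of node $i$, and the other senders depend on that process only through $V_i^n$. So Lemma~\ref{lem:ex} applies, and its thresholds are those in \eqref{eq:uprates}. If a threshold $I(X_k;V_{>k})$ or $I(Y_l;\Yh_l|V_{>l})$ is zero, then $N=1$ and the two conditional distributions coincide, which is the last case of the lemma. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:up}}
Let the $X_k$ be i.i.d.\ $\N(0,P)$, and let $\Yh_l=Y_l+\hat Z_l$ with independent $\hat Z_l\sim\N(0,\sigma^2)$. Sum \eqref{eq:uprates} over a prefix $(S,T)$ of $\tau$. Idle relays only lower the fronthaul cost, so the chain rule gives
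\begin{align}
R^\tau(S)-C^\tau(T)&\ge h(X_S)-h(X_S,\Yh_T|X_{S^c},\Yh_{T^c})+\sum_{l\in T}h(\Yh_l|Y_l)\notag\\
&=I(X_S;\Yh_{T^c}|X_{S^c})-h(\Yh_T|X^K,\Yh_{T^c})+\sum_{l\in T}h(\Yh_l|Y_l)\notag\\
&=\frac12\log\Bigl|I+\frac{P}{1+\sigma^2}G_{T^c,S}G_{T^c,S}^{\mathsf T}\Bigr|-\frac{|T|}2\log\Bigl(1+\frac1{\sigma^2}\Bigr)=:\fin(S,T).\label{eq:upchain}
\end{align}
Let $r$ be the rank of $G_{T^c,S}$, so that $r\le|S|$ and $|T|\le L-r$. Dividing $P$ by $1+\sigma^2$ reduces the determinant by a factor of at most $(1+\sigma^2)^r$. Hence, for $\sigma^2\ge1$ and all $S,T$,
\begin{align}
\fout(S,T)-\fin(S,T)&\le\frac r2\log(1+\sigma^2)+\frac{L-r}2\log\Bigl(1+\frac1{\sigma^2}\Bigr)\notag\\
&=ar+b\le a|S|+b,\label{eq:uploss}
\end{align}
where $a=\frac12\log\sigma^2$ and $b=\frac L2\log(1+1/\sigma^2)$. Together with \eqref{eq:upcut} and \eqref{eq:upchain}, this proves \eqref{eq:prefix} when $S\ne\emptyset$. A prefix with $S=\emptyset$ contains only idle relays, and then \eqref{eq:prefix} reads $-C(T)\le0$.

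Lemma~\ref{lem:sort} now gives the per-user gap $a+b$ and the sum-rate gap $Ka+b$. With $\sigma^2=L$,
\[
a+b=\tfrac12\log L+\tfrac L2\log(1+1/L)\le\tfrac12\log(eL).
\]
With $\sigma^2=1$, we have $Ka+b=L/2$. If $L\ge2K$, then $\sigma^2=L/K-1$ gives
\[
Ka+b=\frac K2\log\frac LK+\frac{L-K}2\log\Bigl(1+\frac K{L-K}\Bigr)=\frac L2H_2(K/L)\le\frac K2\log\frac{eL}K.
\]
This completes the proof. \hfill$\blacksquare$

\section{Downlink Propositions and Proofs}\label{app:down}
\subsection*{Proof of Proposition~\ref{prop:down}}
\emph{Encoding.} The processor is the sender of every exchange. It works from the first node to the last, with $A=V_{<i}$ and $V=V_i$ at node $i$, and sends each relay its label.

\emph{Relaying.} Relay $l$ is the recipient of its exchange, with $B$ empty. It transmits the sequence that it selects.

\emph{Decoding.} User $k$ is the recipient of its exchange, with $B=Y_k$. If $R_k^\tau=0$, the user does nothing and no match is required, although the processor still selects $U_k^n$.

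\emph{Analysis.} Applying Lemma~\ref{lem:pml} along the list shows that the sequences in the ideal run are i.i.d.\ with the prescribed joint distribution. The earlier selections do not depend on the process of node $i$. The later selections and the channel outputs depend on it only through $V_i^n$. So Lemma~\ref{lem:ex} applies, and its thresholds are those in \eqref{eq:downrates}. If $C_l^\tau=0$, then $X_l$ is independent of $V_{<l}$, which is the last case of the lemma. \hfill$\blacksquare$

\subsection*{Proof of Theorem~\ref{thm:down}}
Let the $X_l$ be i.i.d.\ $\N(0,P)$, and let $U^K=HX^L+\hat Z^K$ with independent $\hat Z_k\sim\N(0,\sigma^2)$. Then $h(U_k|Y_k)\le h(U_k-Y_k)=\frac12\log\bigl(2\pi e(1+\sigma^2)\bigr)$. Sum \eqref{eq:downrates} over a prefix $(S,T)$ of $\tau$. Dropping the positive parts, the chain rule gives
\begin{align}
R^\tau(S)-C^\tau(T)&\ge h(U_S,X_T)-h(X_T)-\sum_{k\in S}h(U_k|Y_k)\notag\\
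&\ge\frac12\log\bigl|\sigma^2I+PH_{S,T^c}H_{S,T^c}^{\mathsf T}\bigr|-\frac{|S|}2\log(1+\sigma^2)\notag\\
&=\frac12\log\Bigl|I+\frac P{\sigma^2}H_{S,T^c}H_{S,T^c}^{\mathsf T}\Bigr|-\frac{|S|}2\log\Bigl(1+\frac1{\sigma^2}\Bigr)=:\Fin(S,T).\label{eq:downchain}
\end{align}
Since $\Gamma$ has trace at most $LP$, we have $\Gamma_{T^c|T}\preceq\Gamma_{T^c,T^c}\preceq LP\,I$, and so
\[
\Fout(S,T)\le\tfrac12\log\bigl|I+LP\,H_{S,T^c}H_{S,T^c}^{\mathsf T}\bigr|.
\]
Let $\sigma^2\ge1/L$. Replacing $LP$ by $P/\sigma^2$ reduces this determinant by a factor of at most $(L\sigma^2)^r$, where $r$ is the rank of $H_{S,T^c}$. As $r\le L\,\one\{S\ne\emptyset\}$, we obtain for all $S,T$
\begin{equation}\label{eq:downloss}
\Fout(S,T)-\Fin(S,T)\le a|S|+b\,\one\{S\ne\emptyset\},
\end{equation}
where $a=\frac12\log(1+1/\sigma^2)$ and $b=\frac L2\log(L\sigma^2)$. Together with \eqref{eq:downcut} and \eqref{eq:downchain}, this proves \eqref{eq:prefix}, so Lemma~\ref{lem:sort} applies.

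With $\sigma^2=1/L$, we have $a=\frac12\log(L+1)$ and $b=0$. This gives the per-user gap and the sum-rate gap $\frac K2\log(L+1)$. If $K>L$, then $\sigma^2=K/L-1\ge1/L$ gives
\[
Ka+b=\frac K2\log\frac K{K-L}+\frac L2\log(K-L)=\frac K2H_2(L/K)+\frac L2\log L.
\]
This completes the proof. \hfill$\blacksquare$

\end{document}
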